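\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mfrak}{\mathfrak{M}}
\newcommand{\Nfrak}{\mathfrak{N}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\fl}{{\rm fl}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Surjectivity of the coefficient space]{A short proof that the coefficient space surjects onto the flat deformation space}
\author{Claude}
\date{Autonomous unpublished manuscript}

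\begin{abstract}
Hellmann proved that the coefficient space of a flat Galois representation of a $p$-adic field maps onto the spectrum of the flat deformation ring. This note derives his theorem from the pigeonhole principle, applied to a single Kisin module with coefficients in a finite ring. The argument is the same for the generic and the special fiber.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$ with absolute Galois group $G_K$. A representation of $G_K$ on a finite $\Z_p$-module is called \emph{flat} if it comes from a finite flat group scheme over $\Ocal_K$. Flatness is a deformation condition \cite{Rama}. Kisin \cite{Kisin} studies the resulting deformation ring by means of a projective scheme over it, whose points are Kisin modules that are locally free over the coefficients. In the form given to it by Pappas and Rapoport \cite{phimod}, this scheme is called the \emph{coefficient space}.

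A flat deformation always admits a Kisin module, but that module need not be locally free over the coefficients. It is therefore not obvious what the image of the coefficient space is. Pappas and Rapoport asked for this image in \cite[4.c]{phimod}, and Hellmann \cite{Hellmann} gave the following answer.

\begin{theo}[Hellmann]\label{introtheo}
Let $p$ be odd, let $\Fbb$ be a finite field of characteristic $p$, and let $\bar\rho:G_K\to\GL_d(\Fbb)$ be a continuous flat representation whose flat deformation functor is pro-represented by a complete local noetherian ring $R^\fl$. Let $C_K(\rho)$ be the coefficient space of the universal flat deformation $\rho$. Then every point of $\Spec R^\fl$ lies in the image of $C_K(\rho)$.
\end{theo}

The proof in \cite{Hellmann} treats the two fibers separately. In the generic fiber it uses the theory of local models and an argument of Kisin. In the special fiber it works over a ring $l[[\varpi]]$. It bounds the $u$-torsion in the reductions of Kisin modules, selects a compatible system of such modules, and uses it to algebraize a formal $\phi$-module. It then applies the valuative criterion twice and concludes with Breuil's full faithfulness theorem. We know of no other proof. The torsion bound and the passage to the limit have recently been used again in \cite{Min}.

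The proof given here needs none of these steps. Since the image is closed, it is enough to show that for every local homomorphism from $R^\fl$ to a discrete valuation ring $\Ocal$ with uniformizer $\varpi$ and finite residue field $l$, the coefficient space has a point over each $\Ocal/\varpi^n$. \emph{These points need not be compatible with each other.} Let $c$ be the number of its points over $l$. The graded pieces of a Kisin module over $\Ocal/\varpi^{cn}$ form an increasing chain of $cn$ lattices, each of which is one of these $c$ points. So $n$ consecutive ones coincide, and the corresponding subquotient is free over $\Ocal/\varpi^n$.

The idea of passing to a range where the graded pieces are constant is Tate's \cite[proof of Proposition 12]{Tate}. It was used by Raynaud \cite[Proposition 2.3.1]{Raynaud}, and Liu \cite{Liu} obtains free Kisin modules as subquotients of torsion ones for the coefficient rings $\Z/p^n$. These authors go on to construct an object in the limit. What we add is that Tate's idea applies to the uniformizer of a coefficient ring of either characteristic, and that the projectivity of the coefficient space both supplies the required finiteness and makes the limit unnecessary.

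Apart from standard commutative algebra, we use only the three foundational results recalled in Section \ref{notations}. All three are also used in \cite{Hellmann}.

\section{Notations}\label{notations}

From now on $p$ is any prime. Let $k$ be the residue field of $K$ and $W=W(k)$. Fix a uniformizer $\pi$ of $K$, with Eisenstein polynomial $E(u)\in W[u]$, and let $K_\infty$ be obtained from $K$ by adjoining a compatible system of $p$-power roots of $\pi$. We also fix the rank $d\geq 1$. An algebra is called \emph{finite} if it has finitely many elements.

For a finite $\Z_p$-algebra $A$ put $A_W[[u]]=A\otimes_{\Z_p}W[[u]]$ and $A_W((u))=A_W[[u]][1/u]$. These rings are noetherian and flat over $A$. Let $\phi$ be their $A$-linear endomorphism given by the Frobenius of $W$ and $u\mapsto u^p$. It is flat, since $1,u,\dots,u^{p-1}$ is a basis of the target over the source.

An \emph{\'etale $\phi$-module over $A$} is a free $A_W((u))$-module $M$ of rank $d$ with an isomorphism $\Phi:\phi^\ast M\to M$. A \emph{model} of $M$ is a finitely generated $A_W[[u]]$-submodule $\Mfrak\subset M$ such that
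\begin{equation}\label{model}
\Mfrak[1/u]=M\qquad\text{and}\qquad E(u)\Mfrak\subset\Phi(\phi^\ast\Mfrak)\subset\Mfrak .
\end{equation}
We call it \emph{free} if it is free over $A_W[[u]]$, necessarily of rank $d$.

\begin{lem}\label{easy}
Let $M$ be an \'etale $\phi$-module over $A$.
\begin{enumerate}
\item[(i)] Let $\Mfrak\subset M$ be a finitely generated $W[[u]]$-submodule satisfying \eqref{model}, for instance a model. For every finite $A$-algebra $B$, the $B$-span of the image of $\Mfrak$ in $M\otimes_AB$ is a model.
\item[(ii)] If $A$ is a field, every model of $M$ is free.
\end{enumerate}
\end{lem}
\begin{proof}
(i) As $\phi$ is $B$-linear, forming this span commutes with $\Mfrak\mapsto\Phi(\phi^\ast\Mfrak)$. It also commutes with inverting $u$ and with multiplying by $E(u)$.

(ii) The ring $A\otimes_{\Fbb_p}k$ is a product of fields, so $A_W[[u]]$ is a finite product of discrete valuation rings. Over each factor, a model is finitely generated and torsion free of rank $d$.
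\end{proof}

We now state the results that we quote. Fontaine's covariant functor attaches to a finite $\Z_p[G_{K_\infty}]$-module $V$ with continuous action a $W[[u]][1/u]$-module $D(V)$ with an isomorphism $\Phi:\phi^\ast D(V)\to D(V)$. For a finite local $\Z_p$-algebra $A$ and a continuous representation $\xi:G_K\to\GL_d(A)$ put
\[M(\xi)=D\bigl(\xi(-1)|_{G_{K_\infty}}\bigr).\]
The Tate twist is the normalization of \cite{Kisin}; compare \cite[Theorem 2.2]{Hellmann}.

\begin{prop}[{\cite[A.1.2]{Fontaine}, \cite[Lemma 1.2.7]{Kisin}}]\label{fontaine}
The module $M(\xi)$ is an \'etale $\phi$-module over $A$. Its formation commutes with extension of the coefficients.
\end{prop}

\begin{theo}[{\cite[Theorem 2.3.5]{Kisincrys}, \cite{Kim}}]\label{classification}
If $\xi$ is flat, then $M(\xi)$ contains a finitely generated $W[[u]]$-submodule satisfying \eqref{model}.
\end{theo}

This is one direction of the classification of finite flat group schemes. In the contravariant form stated in \cite[\S1]{Kim}, the classification attaches to a group scheme $H$ such a submodule of $D(\Hom(H(\bar K),\Q_p/\Z_p))$, and one takes for $H$ the Cartier dual of a group scheme with generic fiber $\xi$. The result is due to Kisin for odd $p$, and to Kim, Lau and Liu independently for $p=2$.

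Let $(R,\mfrak)$ be a complete local noetherian ring with finite residue field of characteristic $p$. By an \emph{\'etale $\phi$-module over $R$} we mean a system $M$ of \'etale $\phi$-modules over the rings $R/\mfrak^s$, $s\geq1$, compatible with reduction. A finite $R$-algebra $A$ is killed by a power of $\mfrak$, so $M$ induces an \'etale $\phi$-module $M_A$ over $A$. We write $C_K(M)$ for the coefficient space of $M$. Points of $R$-schemes with values in $R$-algebras are always understood to be $R$-morphisms. We need only the following part of the construction of $C_K(M)$.

\begin{prop}[{\cite[Corollary 2.6, 3.b]{phimod}, \cite[2.1]{Kisin}}]\label{space}
The coefficient space $C_K(M)$ is a projective $R$-scheme. For a finite $R$-algebra $A$, its $A$-valued points are the models of $M_A$ that are free locally on $\Spec A$.
\end{prop}

By Proposition \ref{fontaine}, a continuous representation $\xi:G_K\to\GL_d(R)$ defines an \'etale $\phi$-module $M(\xi)$ over $R$. By definition $C_K(\xi)=C_K(M(\xi))$.

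\section{The image of the coefficient space}

Let $(R,\mfrak)$ be as above. The statement that we prove involves no Galois representations.

\begin{theo}\label{maintheo}
Let $M$ be an \'etale $\phi$-module over $R$ such that $M_{R/\mfrak^s}$ has a model for every $s\geq1$. Then $C_K(M)\to\Spec R$ is surjective.
\end{theo}

The proof is given in Section \ref{proofsection}. We first deduce Hellmann's theorem.

\begin{cor}\label{flatcor}
Let $\xi:G_K\to\GL_d(R)$ be a continuous representation that is flat modulo $\mfrak^s$ for every $s\geq 1$. Then $C_K(\xi)\to\Spec R$ is surjective. In particular Theorem \ref{introtheo} holds.
\end{cor}
\begin{proof}
Theorem \ref{classification} and Lemma \ref{easy}(i), with $A=B=R/\mfrak^s$, show that $M(\xi)$ satisfies the hypothesis of Theorem \ref{maintheo}. For the last assertion take $R=R^\fl$ and $\xi=\rho$, whose reductions are flat by the definition of $R^\fl$.
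\end{proof}

\begin{rem}
The corollary also covers framed flat deformation rings, and it holds for $p=2$ with no connectedness assumption. In \cite[Corollary 3.7]{Hellmann}, surjectivity is combined with the density of the generic fiber of $C_K(\rho)$ to show that $R^\fl$ is topologically flat. That density statement rests on local models. We neither use nor reprove it.
\end{rem}

\section{Proof of Theorem \ref{maintheo}}\label{proofsection}

In the first two statements $\Ocal$ is a discrete valuation ring with uniformizer $\varpi$ and finite residue field of characteristic $p$. The characteristic of $\Ocal$ itself may be $0$ or $p$. We start with the usual analogue of the schematic closure of a subgroup.

\begin{lem}\label{subquotient}
Let $M$ be an \'etale $\phi$-module over $\Ocal/\varpi^N$ and $\Mfrak$ a model of $M$. For $i\geq0$ and $n\geq1$ with $i+n\leq N$, the module
\[\Mfrak_{i,n}=\{x\bmod\varpi^nM\mid x\in M,\ \varpi^ix\in\Mfrak\}\]
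is a model of $M/\varpi^nM$.
\end{lem}
\begin{proof}
As $\Mfrak_{i,n}$ is the image of $\Mfrak_{i,N-i}$, Lemma \ref{easy}(i) allows us to assume $n=N-i$. Since $M$ is flat over $\Ocal/\varpi^N$, multiplication by $\varpi^i$ then induces an injection $j:M/\varpi^nM\to M$. It commutes with $\Phi$, and $\Mfrak_{i,n}=j^{-1}(\Mfrak)$. Hence $\Mfrak_{i,n}$ is finitely generated and $\Mfrak_{i,n}[1/u]=M/\varpi^nM$. The functor $\phi^\ast$ is exact, so it commutes with preimages. As $\Phi$ is bijective for both $M$ and $M/\varpi^nM$, we get
\[\Phi(\phi^\ast\Mfrak_{i,n})=j^{-1}\bigl(\Phi(\phi^\ast\Mfrak)\bigr).\]
By \eqref{model}, the right hand side contains $E(u)\Mfrak_{i,n}$ and is contained in $\Mfrak_{i,n}$.
\end{proof}

\begin{prop}\label{pigeonhole}
Let $c,n\geq1$ and let $M$ be an \'etale $\phi$-module over $A=\Ocal/\varpi^{cn}$. Suppose that $M$ has a model and that $M/\varpi M$ has at most $c$ models. Then $M/\varpi^nM$ has a free model.
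\end{prop}
\begin{proof}
Let $\Mfrak$ be a model of $M$ and put $L_i=\Mfrak_{i,1}$. Since $\varpi\Mfrak\subset\Mfrak$, these models of $M/\varpi M$ form a chain
\[L_0\subset L_1\subset\dots\subset L_{cn-1}.\]
The chain has $cn$ terms and takes at most $c$ values. So there is an index $a$ with $a+n\leq cn$ and
\[L_a=L_{a+1}=\dots=L_{a+n-1}.\]
We show that the model $\Mfrak_{a,n}$ is free.

By Lemma \ref{easy}(ii) the module $L_a$ has a basis. Lift it to $x_1,\dots,x_d\in M$ with $\varpi^ax_\nu\in\Mfrak$ for all $\nu$, and let $\Nfrak$ be the $A_W[[u]]$-span of the $x_\nu$. As $\varpi$ is nilpotent, the $x_\nu$ form a basis of $M$ over $A_W((u))$. Hence the image of $\Nfrak$ in $M/\varpi^nM$ is free over $(\Ocal/\varpi^n)_W[[u]]$. This image is contained in $\Mfrak_{a,n}$, because $\varpi^a\Nfrak\subset\Mfrak$.

For the opposite inclusion let $x\in M$ with $\varpi^ax\in\Mfrak$. We prove that $x\in\Nfrak+\varpi^tM$ for $0\leq t\leq n$ by induction, the case $t=0$ being trivial. Suppose that $x=y+\varpi^tz$ with $y\in\Nfrak$, $z\in M$ and $t<n$. Then
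\[\varpi^{a+t}z=\varpi^ax-\varpi^ay\in\Mfrak,\]
so the reduction of $z$ lies in $L_{a+t}=L_a$. Thus $z\in\Nfrak+\varpi M$ and $x\in\Nfrak+\varpi^{t+1}M$.
\end{proof}

The last ingredient is a standard fact about the ring $R$.

\begin{lem}\label{curve}
If $f\in R$ is not nilpotent, there is a local homomorphism from $R$ to a discrete valuation ring with finite residue field under which $f$ has nonzero image.
\end{lem}
\begin{proof}
If $f$ is a unit, take $R\to R/\mfrak\subset(R/\mfrak)[[\varpi]]$. Otherwise divide by a prime ideal not containing $f$, so that $R$ is a domain, and extend $f$ to a system of parameters $f,f_2,\dots,f_r$. A minimal prime $\pfrak$ over $(f_2,\dots,f_r)$ has height less than $r$. Hence $f\notin\pfrak$ and $\dim R/\pfrak=1$. The normalization of the complete local domain $R/\pfrak$ is a discrete valuation ring, finitely generated as an $R/\pfrak$-module, and has the required properties.
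\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheo}]
Write $C=C_K(M)$ and suppose that $C\to\Spec R$ is not surjective. Its image is closed by Proposition \ref{space}, so it misses a nonempty open set $\Spec R[1/f]$. Then $f$ is not nilpotent in $R$, but it is nilpotent on the noetherian scheme $C$. Replacing $f$ by a power, we may assume that $f=0$ on $C$.

Choose $R\to\Ocal$ as in Lemma \ref{curve}, with uniformizer $\varpi$ and residue field $l$, and choose $n$ such that $f\neq0$ in $\Ocal/\varpi^n$. By the hypothesis and Lemma \ref{easy}(i), the module $M_{\Ocal/\varpi^N}$ has a model for every $N\geq1$. By Lemma \ref{easy}(ii) and Proposition \ref{space}, the models of $M_l$ are the elements of $C(l)$. Their number $c\geq1$ is finite, because $C$ is projective and $l$ is a finite field.

Proposition \ref{pigeonhole}, applied to $M_{\Ocal/\varpi^{cn}}$, now gives a free model of $M_{\Ocal/\varpi^n}$, and hence an $R$-morphism $\Spec\Ocal/\varpi^n\to C$. As $f=0$ on $C$, we get $f=0$ in $\Ocal/\varpi^n$, a contradiction.
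\end{proof}

\begin{rem}
The loss of precision in Proposition \ref{pigeonhole} cannot be avoided altogether. Let $K/\Q_p$ be totally ramified of degree $p-1$ and $A=\Fbb_p[\varpi]/\varpi^2$. Let $M=A((u))x$ with $\Phi(1\otimes x)=(1+\varpi u^{-1})x$. Then $ux$ and $\varpi x$ generate a model. A free model would have a generator $u^a(1+\varpi h)x$ with $a\in\Z$ and $h\in\Fbb_p((u))$. Put $g=u^{-1}+h^p-h$. Condition \eqref{model} would say that both $u^{(p-1)a}(1+\varpi g)$ and $u^{(p-1)(1-a)}(1-\varpi g)$ lie in $A[[u]]$. This is impossible, since $g$ has a pole for every $h$.
\end{rem}

\end{document}
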